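\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\sS}{\mathbf{S}}
\newcommand{\sT}{\mathbf{T}}
\newcommand{\sW}{\mathbf{W}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Multiple Reachability for Planar Rotations:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Multiple Reachability Problem asks whether some point of a semialgebraic source set has an orbit, under a rational matrix $M$, that contains at least $m$ points of a semialgebraic target set. Karimov, Kelmendi, Ouaknine and Worrell showed that it is decidable when $M$ is a rotation of the plane. Their proof rests on a height bound of Bombieri and Zannier and on the structure of torus cosets in algebraic varieties. We give a short proof that needs neither. It is an induction on the number of unknown visiting times, and its only arithmetic input is the denominator of the trace of $M^n$. The only outside results used are Tarski's quantifier elimination and the density of an irrational rotation of the circle. We also give a self-contained proof of decidability for halfplane targets.
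\end{abstract}

\section{Introduction}

A matrix $M\in\rat^{d\times d}$ defines a \textbf{linear dynamical system}, in which a row vector $\vp\in\rel^d$ moves along its \textbf{orbit}
\[
  \mathcal O_M(\vp)=\{\vp M^n : n\ge 1\}.
\]
An instance of the \textbf{Multiple Reachability Problem} consists of $M$, two semialgebraic sets $\sS,\sT\subseteq\rel^d$, and an integer $m\ge1$. The question is whether
\[
  |\mathcal O_M(\vp)\cap\sT|\ge m\quad\text{for some }\vp\in\sS.
\]

Karimov, Kelmendi, Ouaknine and Worrell~\cite{KKOW} showed that this problem is undecidable in dimension $10$, and found two decidable cases in the plane. The harder case, which they single out as their main contribution, is that of a \textbf{rotation}: a matrix $M\in\rat^{2\times2}$ whose eigenvalues $\lambda,\overline\lambda$ are non-real and of modulus one. They solve it with tools from Diophantine geometry, and remark that such tools appear to be necessary. We show that a divisibility argument over the integers is enough.

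\subsection{Contributions}

Our main result is a new proof of the following theorem.

\begin{theorem}[\cite{KKOW}]\label{thm:rot}
Multiple reachability in the plane is decidable when $M$ is a rotation, for arbitrary $\sS$, $\sT$ and $m$.
\end{theorem}

The original proof bounds the Weil height of the non-degenerate points at which a variety meets one-dimensional algebraic subgroups. The bound is due to Bombieri and Zannier~\cite[Appendix]{Schinzel}, and its effectivity has to be read off from its proof. The degenerate points are handled by computing maximal torus cosets and straightening them with monoidal transformations. Inequalities and positivity of the exponents then call for Kronecker's theorem on simultaneous approximation and for Weyl's equidistribution theorem. We replace all of this by the three short lemmas of Section~\ref{sec:rot} and by density on a single circle.

The appendices cover the other two headline results of~\cite{KKOW}. The proof of Theorem~\ref{thm:rot} does not depend on them.

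\begin{theorem}[\cite{KKOW}]\label{thm:half}
Multiple reachability in the plane is decidable when $\sT$ is a halfplane, for arbitrary $\sS$, $M$ and $m$.
\end{theorem}

\begin{theorem}[\cite{KKOW}]\label{thm:undec}
Multiple reachability is undecidable for $d=10$ and $m=9$.
\end{theorem}

Our proof of Theorem~\ref{thm:half} avoids the appeal that~\cite{KKOW} makes to the reachability algorithm of~\cite{AOW}. For Theorem~\ref{thm:undec} we only restate the original reduction in a shorter form.

\subsection{Proof and Algorithm Overview}

As in~\cite{KKOW}, we eliminate the initial point. What is left is to decide whether a semialgebraic subset $\sW$ of a $k$-fold product of circles contains a point $(\lambda^{x_1},\ldots,\lambda^{x_k})$ with non-negative integer exponents. After splitting $\sW$ into pieces, there are two cases.

If $\sW$ is open, then by density it contains such a point as soon as it is non-empty.

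Otherwise a non-zero integer polynomial vanishes on $\sW$, so a solution gives a vanishing integer combination of powers of $\lambda$. The denominator of $\lambda^n+\lambda^{-n}$ grows geometrically with $n$. Hence the highest power in the combination can cancel only if the second highest is close to it. This confines $(x_1,\ldots,x_k)$ to finitely many hyperplanes, and we recurse with $k-1$ unknowns.

We never describe the full solution set of an equation. One linear relation is all that each round needs, so vanishing subsums and degenerate components require no separate treatment.

\subsection{Example}

The introduction of~\cite{KKOW} considers the cissoid $x^3+xy^2=2y^2$ as source, the line $x-y=1$ as target, $m=2$, and the rotation through the angle $\theta$ with $e^{\ii\theta}=(4-3\ii)/5$. Comparing denominators settles this instance by hand.

A point of the cissoid with polar coordinates $(r,\phi)$, $r>0$, satisfies
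\[
  r^2(1+\cos2\phi)=2(1-\cos2\phi)^2 .
\]
It is on the line at time $n$ when $\sqrt2\,r\cos(\phi+n\theta+\pi/4)=1$. If times $n_1>n_2\ge1$ give two different points of the line, then the two arguments of the cosine are opposite modulo $2\pi$. With $\sigma=(n_1+n_2)\theta$ and $\delta=(n_1-n_2)\theta$, we get $\cos2\phi=-\sin\sigma$ and $r^2(1+\cos\delta)=1$. Therefore
\[
  1-\sin\sigma=2(1+\sin\sigma)^2(1+\cos\delta).
\]
For $n\ge1$ we have $(4-3\ii)^n\equiv8^{n-1}(4-3\ii)\pmod5$, so $\cos n\theta$ and $\sin n\theta$ both have denominator exactly $5^n$. The left side thus has denominator $5^{n_1+n_2}$, and the right side has denominator $5^{3n_1+n_2}$. The instance is negative.

\subsection{Related Work}

The closest work is~\cite{KKOW}, and we know of no other proof of Theorem~\ref{thm:rot}. We keep two of its ideas: the reduction to powers of $\lambda$ by quantifier elimination, and the use of density for open conditions.

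Our other ingredients are also classical in spirit. Lemma~\ref{lem:gap} is a simple case of the gap principle for sparse polynomials, due to Cucker, Koiran and Smale~\cite{CKS} for integer roots and to Lenstra~\cite{Lenstra} for algebraic roots. Bounding an exponent through the non-integrality of an eigenvalue goes back at least to Kannan and Lipton~\cite{KL}. Lemma~\ref{lem:cover} is a weak form of the decomposition of semilinear sets into linear sets with independent periods~\cite{GS,ES}. We prove both lemmas from scratch.

Related arguments occur in logic. Van den Dries and G\"unayd\i n~\cite{DG} study fields with a multiplicative group in which linear equations have few solutions, including effectivity for cyclic groups. Belegradek and Zilber~\cite{BZ} axiomatise the real field with a finite-rank subgroup of the unit circle. In those structures the exponents range over a group, whereas ours must be non-negative. Gallego-Hern\'andez and Mansutti~\cite{GM} decide the existential theory of the reals with the integer powers of a positive real base, and they too remove unknowns by comparing monomials. Our contribution is to arrange these elementary ideas into a single induction that proves Theorem~\ref{thm:rot}.

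\section{Definitions and Basic Properties}

We put $\nat=\{0,1,2,\ldots\}$ and $\torus=\{z\in\com:|z|=1\}$. For $x\in\nat^k$ we write $\lambda^x=(\lambda^{x_1},\ldots,\lambda^{x_k})$.

A subset of $\rel^n$ is \textbf{semialgebraic} if it is defined by a first-order formula over the ordered field of reals, and it is presented to an algorithm by such a formula. Real algebraic constants are definable, so they may occur in formulas. We identify $\com$ with $\rel^2$. A \textbf{basic set} is one defined by a system
\begin{equation}\label{eq:basic}
  P_0=0,\quad P_1>0,\quad\ldots,\quad P_\ell>0
\end{equation}
of polynomials with integer coefficients, where $P_0$ may be the zero polynomial. We use two standard facts.

\begin{fact}[Tarski~\cite{Tarski}]\label{fact:tarski}
Every semialgebraic set can be written effectively as a finite union of basic sets, and its emptiness is decidable.
\end{fact}

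\begin{fact}\label{fact:dense}
If $\lambda\in\torus$ is not a root of unity, then $\{\lambda^n:n\in\nat\}$ is dense in $\torus$. Consequently $\{\lambda^x:x\in\nat^k\}$ is dense in $\torus^k$.
\end{fact}

By Fact~\ref{fact:tarski}, multiple reachability is decidable whenever only a known finite set of times has to be considered.

A \textbf{substitution} is a map $\nat^l\to\nat^k$ of the form $y\mapsto r+yB$, where the vector $r$ and the matrix $B$ have entries in $\nat$. We allow $l=0$, in which case the domain is a single point. Substitutions are closed under composition.

\section{Rotations of the Affine Plane}\label{sec:rot}

This section proves Theorem~\ref{thm:rot}. Let $M$ be a rotation with eigenvalues $\lambda$ and $\overline\lambda=\lambda^{-1}$. Write its trace in lowest terms:
\[
  \lambda+\lambda^{-1}=a/b,\qquad b\ge1,\quad\gcd(a,b)=1 .
\]
If $b=1$, then the trace is $-1$, $0$ or $1$. In that case $M^{12}=I$, and only the times $1,\ldots,12$ matter. From now on we assume that $b\ge2$.

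\subsection{Reduction}

Let $J=(M-(\Rea\lambda)I)/\Ima\lambda$. The Cayley--Hamilton theorem gives $J^2=-I$, so
\[
  R(z)=(\Rea z)\,I+(\Ima z)\,J
\]
is a ring homomorphism from $\com$ to $\rel^{2\times2}$. Since $R(\lambda)=M$, we have $R(\lambda^n)=M^n$ for all $n\in\nat$.

Let $\sW$ be the set of $z\in\torus^m$ for which there is a $\vp\in\sS$ such that
\[
  \vp MR(z_1),\ \ldots,\ \vp MR(z_m)
\]
are pairwise distinct points of $\sT$. The entries of $J$ are real algebraic, so $\sW$ is semialgebraic and we can write down a formula for it. The instance is positive exactly when $\lambda^x\in\sW$ for some $x\in\nat^m$.\footnote{The proofs in~\cite{KKOW} count visiting times rather than points. For that variant, require instead that the $z_j$ be distinct; this works because $\lambda$ is not a root of unity (Lemma~\ref{lem:den}). When $b=1$, one visit already yields infinitely many.} It therefore suffices to prove the following.

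\begin{proposition}\label{prop:main}
Given $k\ge0$ and a semialgebraic set $\sW\subseteq\torus^k$, one can decide whether $\lambda^x\in\sW$ for some $x\in\nat^k$.
\end{proposition}

\subsection{Denominators and Gaps}

\begin{lemma}\label{lem:den}
The numbers $s_n=b^n(\lambda^n+\lambda^{-n})$, $n\in\nat$, are integers, and $s_n$ is coprime to $b$ for $n\ge1$. In particular, $\lambda$ is not a root of unity.
\end{lemma}

\begin{proof}
We have $s_0=2$, $s_1=a$ and $s_{n+1}=as_n-b^2s_{n-1}$. Hence $s_n\equiv a^n\pmod b$ for $n\ge1$. If $\lambda^n=1$ with $n\ge1$, then $s_n=2b^n$ would not be coprime to $b$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $Q=\sum_{\gamma\in A}c_\gamma z^\gamma$ be a non-zero polynomial in $\intg[z_1,\ldots,z_k]$, where $A\subseteq\nat^k$ is its support, and let $C=\max_\gamma|c_\gamma|$. If $x\in\nat^k$ and $Q(\lambda^x)=0$, then
\[
  (\alpha-\beta)\cdot x=g
\]
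for some distinct $\alpha,\beta\in A$ and some integer $0\le g\le\log_2C$.
\end{lemma}

\begin{proof}
Put $n_\gamma=\gamma\cdot x$, so that $\sum_\gamma c_\gamma\lambda^{n_\gamma}=0$. This sum has at least two terms. Choose $\alpha\in A$ with $n_\alpha$ largest, then choose $\beta\in A\setminus\{\alpha\}$ with $n_\beta$ largest, and let $g=n_\alpha-n_\beta$. If $g=0$ we are done, so assume $g\ge1$. Adding the equation to its complex conjugate and multiplying by $b^{n_\alpha}$ gives
\[
  c_\alpha s_{n_\alpha}=-\sum_{\gamma\ne\alpha}c_\gamma\,s_{n_\gamma}\,b^{\,n_\alpha-n_\gamma}.
\]
The right side is divisible by $b^g$. Since $n_\alpha\ge1$, the integer $s_{n_\alpha}$ is coprime to $b$. Thus $b^g$ divides $c_\alpha$, and $2^g\le C$.
\end{proof}

\subsection{Covering a Hyperplane}

The next lemma lets us drop one unknown while keeping the others non-negative.

\begin{lemma}\label{lem:cover}
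Given a non-zero $v\in\intg^k$ and $g\in\intg$, one can compute finitely many substitutions $\nat^{k-1}\to\nat^k$ whose images together contain $H=\{x\in\nat^k:v\cdot x=g\}$.
\end{lemma}

\begin{proof}
We use induction on the number of non-zero entries of $v$. Suppose first that they all have the same sign, and pick $i$ with $v_i\ne0$. Then $x_i\le|g|$ on $H$, so we take the maps that insert one of the constants $0,\ldots,|g|$ in position $i$.

Otherwise, say $v_1>0>v_2$. The vector $u=(-v_2,v_1,0,\ldots,0)$ lies in $\nat^k$ and satisfies $v\cdot u=0$. Take any $x\in\nat^k$ and subtract $u$ from it as often as possible without leaving $\nat^k$. For some $i\in\{1,2\}$, the $i$th coordinate of what remains is a number $r<u_i$. Hence $\nat^k$ is covered by the images of the finitely many substitutions $\psi_{i,r}\colon\nat^k\to\nat^k$,
\[
  \psi_{i,r}(y)=r\,e_i+y_i\,u+\sum_{j\ne i}y_j\,e_j ,
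\]
where $i\in\{1,2\}$, $0\le r<u_i$, and the $e_j$ are the unit vectors. Now $\psi_{i,r}(y)\in H$ if and only if
\[
  \sum_{j\ne i}v_jy_j=g-rv_i .
\]
This equation in $y\in\nat^k$ has one non-zero coefficient fewer, and still has at least one. Cover its solutions by the induction hypothesis and compose with $\psi_{i,r}$.
\end{proof}

\subsection{Algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $k$. For $k=0$ the question is whether $\sW$ is non-empty, which Fact~\ref{fact:tarski} decides.

Let $k\ge1$. By Fact~\ref{fact:tarski} we may assume that $\sW$ is the subset of $\torus^k$ defined by a single system~\eqref{eq:basic} in the variables $\Rea z_j,\Ima z_j$. On $\torus^k$ we have
\[
  \Rea z_j=\frac{z_j+z_j^{-1}}2,\qquad \Ima z_j=\frac{z_j-z_j^{-1}}{2\ii}.
\]
These identities turn $P_0$ into a Laurent polynomial $L$ in $z_1,\ldots,z_k$ with coefficients in $\rat(\ii)$.

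\emph{Case $L=0$.} Then $\sW$ is open in $\torus^k$. By Lemma~\ref{lem:den} and Fact~\ref{fact:dense}, it contains some $\lambda^x$ if and only if it is non-empty. This is decidable.

\emph{Case $L\ne0$.} Multiply $L$ by the Laurent polynomial with the conjugate coefficients. The product is non-zero and has rational coefficients. Clearing denominators and negative exponents, we obtain a non-zero $Q\in\intg[z_1,\ldots,z_k]$ that vanishes on $\sW$. By Lemmas~\ref{lem:gap} and~\ref{lem:cover} we can compute finitely many substitutions $\varphi\colon\nat^{k-1}\to\nat^k$ whose images together contain every $x\in\nat^k$ with $\lambda^x\in\sW$.

For each such $\varphi(y)=r+yB$, define $\Phi\colon\torus^{k-1}\to\torus^k$ by
\[
  \Phi(w)_j=\lambda^{r_j}\prod_{i=1}^{k-1}w_i^{B_{ij}},
  \qquad\text{so that}\quad\Phi(\lambda^y)=\lambda^{\varphi(y)} .
\]
Then $\sW$ contains a point $\lambda^x$ with $x\in\nat^k$ if and only if one of the sets $\Phi^{-1}(\sW)$ contains a point $\lambda^y$ with $y\in\nat^{k-1}$. These sets are semialgebraic subsets of $\torus^{k-1}$ with computable formulas, so the induction hypothesis applies.
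\end{proof}

This completes the proof of Theorem~\ref{thm:rot}.

The rationality of the trace was used only in Lemmas~\ref{lem:den} and~\ref{lem:gap}. In fact Proposition~\ref{prop:main} holds for every algebraic $\lambda\in\torus$. For a root of unity it is a finite check. Otherwise, by Kronecker's theorem on algebraic integers in the unit disc, either $\lambda$ has a conjugate of modulus greater than one or $\lambda$ is not an algebraic integer. Either way we can find an absolute value on $\rat(\lambda)$ with $\|\lambda\|>1$. In the notation of Lemma~\ref{lem:gap}, the triangle inequality gives $\|\lambda\|^g\le\sum_\gamma\|c_\gamma\|/\|c_\alpha\|$. This is again a computable bound on $g$, and the rest of the proof is unchanged.

\appendices

\section{Halfplane Targets}

We prove Theorem~\ref{thm:half}. Let $\sT$ be defined by $h>c$ or by $h\ge c$, where $h$ is a non-zero linear form. For $\vp\in\sS$ put $u_n=h(\vp M^n)$, and call $n\ge1$ a \textbf{visit} if $\vp M^n\in\sT$. Recall that a root of unity of degree at most two over $\rat$ has order $1$, $2$, $3$, $4$ or $6$.

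We first dispose of finite orbits. If $\vp M^i=\vp M^j$ with $i<j$, then $\vp$ is annihilated by the greatest common divisor of $X^i(X^{j-i}-1)$ and the characteristic polynomial of $M$. This divisor is rational of degree at most two, so it divides $X^2(X^{12}-1)$. Hence $\vp M^2=\vp M^{14}$. For the points of $\sS$ that satisfy this equation, only the times up to $12m+1$ matter, whether we count points or visits. We test these points directly and remove them from $\sS$. Now $0\notin\sS$, and distinct visits give distinct points.

\subsection{Irrational Angle}

Suppose that the eigenvalues are $\rho e^{\pm\ii\theta}$ with $\rho>0$ and $\theta/\pi$ irrational. Here we follow~\cite{KKOW}. We have
\[
  u_n=\rho^n\Rea\bigl(\ell(\vp)e^{\ii n\theta}\bigr)
\]
for a real-linear map $\ell\colon\rel^2\to\com$. This map is injective, because $\vp$ and $\vp M$ span the plane when $\vp\ne0$. By density, $u_n>\rho^n|\ell(\vp)|/2$ for infinitely many $n$. By compactness of the circle, there is a $K$ independent of $\vp$ such that at least $m$ of these $n$ lie in $[1,K]$.

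If $\rho=1$, apply Theorem~\ref{thm:rot}. If $\rho>1$ or $c\le0$, every $\vp\in\sS$ has infinitely many visits, so we only test whether $\sS$ is empty. There remains the case $\rho<1$ and $c>0$. If $\sS$ is unbounded, then any $\vp\in\sS$ with $\rho^K|\ell(\vp)|>2c$ has $m$ visits. If $\sS$ is bounded, we compute a bound on it, and from this a time after which there are no visits. Fact~\ref{fact:tarski} tells us which alternative holds.

\subsection{The Remaining Matrices}

If the eigenvalues $\lambda,\overline\lambda$ are non-real and their argument is a rational multiple of $\pi$, then $\lambda/\overline\lambda$ is a root of unity of degree at most two, so $\lambda^6$ is real. Real eigenvalues that sum to zero make $M^2$ scalar. Thus every remaining matrix satisfies one of the following:
\begin{enumerate}
\item[(a)] $M^{12}=\mu I$ with $\mu\ge0$;
\item[(b)] $M$ has real eigenvalues $\rho,\sigma$ with $|\rho|>|\sigma|$;
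\item[(c)] $M$ has a repeated real eigenvalue $\rho\ne0$.
\end{enumerate}

\begin{lemma}\label{lem:windows}
Let $K=24m$. If $\vp$ has at least $m$ visits, then for some $n\in\nat$ it has at least $m$ visits in $[1,K]\cup[n+1,n+K]$.
\end{lemma}

\begin{proof}
Put $w_n=u_{n+12}-u_n$. We claim that there is an $N\ge1$ such that, along each residue class modulo $12$, the sequence $w_n$ does not take both signs within $[1,N)$, nor within $[N,\infty)$.

In case (a) we have $w_{n+12}=\mu w_n$, and $N=1$ works. In case (b) we have $w_n=\alpha\rho^n+\beta\sigma^n$. Take the first $N\ge1$ with $|\alpha\rho^N|>|\beta\sigma^N|$, or $N=1$ if $\alpha=0$. In case (c) we have $w_n=(\alpha+\beta n)\rho^n$. Take $N=\max(1,\lceil-\alpha/\beta\rceil)$, or $N=1$ if $\beta=0$. This proves the claim.

Cut each residue class at $N$. The positive integers are then split into at most $24$ progressions of step $12$, and $u_n$ is monotone on each. So the visits in each progression form an initial or a final segment of it.

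If some progression has at least $m$ visits, then $m$ consecutive terms of it are visits, and these fit in one window $[n+1,n+K]$. Otherwise every visit is among the first $m-1$ terms of its progression, or among the last $m-1$ terms of a finite one. In that case all visits lie in $[1,12m]\cup[N-12m,N+12m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half} in cases (a)--(c)]
Let $\sW$ be the set of matrices $X\in\rel^{2\times2}$ such that, for some $\vp\in\sS$, the points $\vp M^j$ and $\vp XM^j$ with $1\le j\le K$ include $m$ distinct points of $\sT$. This set is semialgebraic. By Lemma~\ref{lem:windows}, the instance is positive exactly when $M^n\in\sW$ for some $n\in\nat$.

Let $P$ be a polynomial in a quantifier-free description of $\sW$, and let $0\le r<12$. The eigenvalues of $M^{12}$ are real and non-negative. Hence for $l\ge1$ we can write
\[
  P(M^{r+12l})=\sum_j c_j\,l^{d_j}\mu_j^{\,l},
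\]
with computable real algebraic numbers $c_j\ne0$ and $\mu_j>0$, and with distinct pairs $(\mu_j,d_j)$, $d_j\in\nat$. Either the sum is empty, or the term with the lexicographically largest pair determines its sign from a computable index onwards. So the truth of $M^n\in\sW$ has period $12$ beyond a computable threshold, and finitely many tests suffice.
\end{proof}

The appendix of~\cite{KKOW} looks instead for $m$ visits with consecutive gaps of at most $3$. That bound can fail when the eigenvalues are negative. Take
\[
  M=-\frac9{10}\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\vp=(1,-4),
\]
and the target $y>2.27$. Then $u_n=(n-4)(-0.9)^n$, and the only visits are $n=1$ and $n=14$. The second window in Lemma~\ref{lem:windows} accounts for such orbits.

\section{Hilbert's Tenth Problem}

We prove Theorem~\ref{thm:undec} by the reduction of~\cite{KKOW}, written without coordinates. It is undecidable whether a given $F\in\intg[y_1,\ldots,y_9]$ has a zero in positive integers~\cite{Jones}.

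Identify $\rel^{10}$ with the space of real polynomials of degree at most $9$. Let $M$ be the integer matrix of the shift $f(X)\mapsto f(X+1)$, and let $\sT$ be the hyperplane $f(0)=0$. Let $\sS$ be the semialgebraic set of polynomials
\[
  f(X)=\prod_{j=1}^9\bigl(X-(y_1+\cdots+y_j)\bigr),
\]
where $y_1,\ldots,y_9$ range over the positive reals with $F(y_1,\ldots,y_9)=0$.

The shifts $f(X+n)$ of such an $f$ are pairwise distinct, and $f(X+n)\in\sT$ exactly when $f(n)=0$. So the orbit of $f$ contains nine points of $\sT$ if and only if all nine roots of $f$ are positive integers. This happens if and only if all the $y_j$ are positive integers.\hfill$\square$

\end{document}
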